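\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Invariant manifolds: a short proof]{A short construction of the invariant manifolds of 3D Gross-Pitaevskii traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Lin, and Zeng proved that the translates of an unstable traveling wave of the 3D Gross-Pitaevskii equation lie on smooth local center-stable, center-unstable, and center manifolds in the energy space, and that the first two repel and attract nearby orbits exponentially. We give a short proof under the same hypotheses. One damping term, switched on slowly away from the traveling waves, is added to the equation. A single graph transform for the time-$T$ map then yields existence, smoothness, and tangency at once. No modulation equations are derived, and the only dispersive input is a Strichartz estimate for the free Schr\"odinger group.
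\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Gross-Pitaevskii (GP) equation
\begin{equation}\label{GP}
iu_t+\Delta u+(1-|u|^2)u=0,\qquad u:\BR\times\BR^3\to\mathbb C,
\end{equation}
in its energy space
\[
X_0=\{u\in H^1_{loc}(\BR^3):\ \nabla u\in L^2,\ 1-|u|^2\in L^2\},
\]
where it is well-posed by a theorem of G\'erard \cite{G1}. A traveling wave $U_c(x-ct)$ is an equilibrium of the equation for $U(t,x)=u(t,x+ct)$,
\begin{equation}\label{E:frame}
i\p_tU-ic\cdot\nabla U+\Delta U+(1-|U|^2)U=0.
\end{equation}
See \cite{M} for the existence of such waves and \cite{LWZ} for their stability and instability. Throughout, $U_c\in X_0$ is a traveling wave with $0<|c|<\sqrt2$ and, as in \cite{JLZ},
\begin{equation}\label{E:decay}
|x|^2\big(|\re U_c-1|+|\nabla\re U_c|\big)+|x|\,|\im U_c|\to0\quad\text{as }|x|\to\infty.
\end{equation}
Its translates form a manifold of equilibria $\CM=\{U_c(\cdot+y):y\in\BR^3\}$.

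The linearization of \eqref{E:frame} at $U_c$ is $\p_tz=JL_cz$, where $J=-i$ and
\[
L_cz=-\Delta z+ic\cdot\nabla z+(|U_c|^2-1)z+2\re(\overline{U_c}\,z)U_c .
\]
It is posed in the real Hilbert space $X_1=H^1\times\dot H^1$ of functions $z=z_1+iz_2$, and it has an exponential trichotomy.

\begin{lemma}\label{L:tri}
There is a splitting $X_1=X^u\oplus X^c\oplus X^s$ into closed subspaces invariant under $e^{tJL_c}$, with $d=\dim X^u=\dim X^s<\infty$. The eigenvalues of $JL_c$ have positive real parts on $X^u$ and negative real parts on $X^s$. For every $\ep>0$,
\[
\|e^{tJL_c}|_{X^c}\|\le C_\ep e^{\ep|t|},\qquad t\in\BR.
\]
\end{lemma}

This is known, even with a polynomial bound on $X^c$ \cite{LZ,JLZ}. The weaker form above is all we need, and we prove it directly in Section \ref{S:linear}. The growth rates determine the subspaces, so they agree with those of \cite{JLZ}. When $d>0$, let $\lambda_*>0$ be the least value of $|\re\mu|$ among the eigenvalues $\mu$ of $JL_c$ on $X^u\oplus X^s$.

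Distances and smoothness in $X_0$ refer to G\'erard's chart $\psi:X_1\to X_0$, recalled in \eqref{E:psi}. Put
\[
p=\psi^{-1}(U_c),\qquad p_y=p(\cdot+y),\qquad \CN(\delta)=\{w\in X_1:\ \inf_y\|w-p_y\|<\delta\}.
\]
We shall prove the main theorem of Jin, Lin, and Zeng \cite[Theorem 1.2]{JLZ} and its corollary. As in \cite[Proposition 5.1]{JLZ}, the order of smoothness is arbitrary but finite, and the neighborhood may depend on it.

\begin{theorem}\label{T:main}
Assume \eqref{E:decay} and $d>0$. For any integer $k\ge1$ and any $\lambda\in(0,\lambda_*)$, there exist $\delta>0$, $C>1$, and sets $\CW^{cu},\CW^{cs}\subset\psi(\CN(\delta))$ with the following properties.
\begin{enumerate}
\item Both contain $\CM$ and are locally invariant: a solution of \eqref{E:frame} which stays in $\psi(\CN(\delta))$ on a time interval, and belongs to one of them at some time, belongs to it on the whole interval.
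\item Both are invariant under spatial translations.
\item $W^{cu}=\psi^{-1}(\CW^{cu})$ and $W^{cs}=\psi^{-1}(\CW^{cs})$ are $C^k$ submanifolds of $X_1$ of codimension $d$. Their tangent spaces at $p$ are the images of $X^c\oplus X^u$ and $X^c\oplus X^s$, respectively, under $D\psi^{-1}(U_c)$.
\item If $\psi(w(t))$ solves \eqref{E:frame} and $w(t)\in\CN(\delta/C)$ for $0\le t\le t_1$, then for these $t$
\begin{align*}
\dist(w(t),W^{cu})&\le Ce^{-\lambda t}\dist(w(0),W^{cu}),\\
\dist(w(t),W^{cs})&\ge C^{-1}e^{\lambda t}\dist(w(0),W^{cs}).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:center}
The two manifolds meet transversally. Their intersection $\CW^c$ is a locally invariant, translation invariant $C^k$ manifold which contains $\CM$ and is tangent to $X^c$ at $U_c$. In the sense of statement (4), it attracts the orbits in $\CW^{cs}$ and repels those in $\CW^{cu}$.
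\end{corollary}

The paper \cite{JLZ} also has a separate theorem on orbital stability within $\CW^c$ under additional non-degeneracy assumptions, which we do not revisit.

Invariant manifolds of equilibria of semilinear dispersive equations go back to Bates and Jones \cite{BJ}. Moving waves are harder because translations do not act smoothly on the energy space. Nakanishi and Schlag \cite{NS} handled this for the Klein-Gordon equation with a nonlinear quasi-distance. In \cite{JLZ}, following \cite{BLZ}, the equation is rewritten as a system on a vector bundle over $\CM$. That proof uses the structure theorem of \cite{LZ}, Besov space estimates for non-autonomous linear equations on the bundle, a Lyapunov-Perron argument in anisotropic norms, and a separate induction for smoothness. Related abstract results are the center manifold theorem of Sandstede, Scheel, and Wulff \cite{SSW} for non-smooth group actions in dissipative problems, and Chen's general theory of partially normally hyperbolic manifolds \cite{Ch}.

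Our proof rests on three observations.

\noindent 1.) In the chart $\psi$, the equation is semilinear with a polynomial nonlinearity, and the free Schr\"odinger Duhamel integral maps this nonlinearity back into $X_1$. So the flow is smooth, and solutions need only be estimated in $C([0,T];X_1)$.

\noindent 2.) The equation need not be written in moving coordinates. It suffices to compose its time-$T$ map with the coordinate maps. With redundant coordinates the result is a smooth map on a convex subset of a fixed space. For large $T$ the spectral gap is visible in the original norm, whatever Jordan blocks $X^c$ contains.

\noindent 3.) Cutting off that map would not be enough, as a center manifold of a time-$T$ map need not be invariant under the flow \cite{Kr}. We damp the equation instead. If the damping is switched on slowly on a logarithmic scale, its linearization is, up to a small error, an equation which can be solved explicitly.

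Several ingredients are borrowed. From \cite{JLZ} we take the use of $\psi$, the fact that the translated spectral subspaces depend smoothly on the translation, and the device of letting the infinite dimensional coordinate range over all of $X_1$. Making a neighborhood inflowing by modifying the vector field is a classical device from the theory of Fenichel \cite{Fe}. Both this device and a time-$T$ graph transform are mentioned as options in \cite[Remark 4.6 and Section 1]{JLZ}. Obtaining smoothness from uniform bounds on the iterates follows Lanford \cite{La} and Henry \cite{He}, and the proof of Lemma \ref{L:tri} is the standard argument for operators preserving a form of finite index. Apart from textbook analysis, we use without proof only G\'erard's chart and the estimate \eqref{E:KT} of Keel and Tao.

Section \ref{S:coord} puts the equation in semilinear form, Section \ref{S:linear} contains the linear estimates, and the manifolds are constructed in Section \ref{S:InMa}. The bounds on the nonlinearity are checked in the Appendix.

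\medskip\noindent{\bf Notations.}
\begin{itemize}
\item $\dot H^1=\{f\in L^6(\BR^3):\nabla f\in L^2\}$. The real and imaginary parts of a function $w$ are $w_1,w_2$.
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $X_1$, and $\|\cdot\|$ also denotes operator norms.
\item $\tau_yf=f(\cdot+y)$. These operators are unitary on $X_1$.
\item A map has \emph{bounded derivatives} if it is $C^\infty$ and each derivative of positive order is bounded.
\end{itemize}

\section{A semilinear form of the GP equation}\label{S:coord}

Fix a real $\chi\in C_0^\infty(\BR)$ equal to $1$ near $0$, and write $\chi(D)$ for the Fourier multiplier $\chi(|D|)$. Let
\begin{equation}\label{E:psi}
\psi(w)=1+w-\tfrac12\chi(D)(w_2^2).
\end{equation}
G\'erard \cite{G2} proved that $(\alpha,w)\mapsto\alpha\psi(w)$ is a homeomorphism of $S^1\times X_1$ onto $X_0$. The phase $\alpha$ is the value at infinity and is constant in time. As in \cite{JLZ} we take $\alpha=1$. Note that $\psi$ commutes with translations.

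Equation \eqref{E:frame} reads
\[
\p_tU=\CG(U):=A_0U-i\rho U,\qquad A_0=c\cdot\nabla+i\Delta,\quad\rho=|U|^2-1.
\]
If $U=\psi(w)$, then $w=U-1+\frac12\chi(D)(U_2^2)$, and substitution gives
\begin{equation}\label{E:identity}
\CG(U)+\chi(D)\big(U_2\im\CG(U)\big)=A_0w+N(w),
\end{equation}
where
\begin{equation}\label{E:N}
N(w)=-i\rho U+\chi(D)\big(U_2(\Delta U_1-\rho U_1)\big)-\tfrac i2\Delta\chi(D)(U_2^2).
\end{equation}
We measure $N$ in the Banach spaces
\[
Y_0=\{f\in L^2:\ \nabla f\in L^2+L^{6/5}\},\qquad Y=X_1+Y_0,
\]
with their natural norms. The next lemma is proved in the Appendix.

\begin{lemma}\label{L:N}
(1) The bilinear map $(f,g)\mapsto\chi(D)(fg)$ is bounded from $\dot H^1\times H^{-1}$ to $H^m$ for every $m$.

(2) The maps $w\mapsto\rho U$ and $N$ are continuous polynomials from $X_1$ to $Y_0$.
\end{lemma}

Let $w\in C(I;X_1)$ and $U=\psi(w)$. Then $U$ solves \eqref{E:frame} in the sense of distributions if and only if
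\begin{equation}\label{E:w}
\p_tw=A_0w+N(w).
\end{equation}
Indeed, either equation gives $\p_tU_2=\p_tw_2\in C(I;H^{-1})$. Lemma \ref{L:N}(1), applied to difference quotients, gives $\p_t\chi(D)(U_2^2)=2\chi(D)(U_2\p_tU_2)$, and \eqref{E:identity} applies. Equation \eqref{E:w} commutes with translations, and each $p_y$ is an equilibrium.

The right side of $\Delta U_c=ic\cdot\nabla U_c+(|U_c|^2-1)U_c$ is in $L^2$. Thus $\nabla U_c\in H^1$ and $U_c\in L^\infty$, and the usual bootstrap gives $\nabla U_c\in H^m$ for all $m$. The same holds for $\nabla p$ by Lemma \ref{L:N}(1). Hence $y\mapsto p_y\in X_1$ has bounded derivatives.

By \eqref{E:decay} and Hardy's inequality, $K=D\psi(p)$ is an isomorphism of $X_1$, with $K^{\pm1}z=z\mp\chi(D)(p_2z_2)$. Differentiating \eqref{E:identity} at $p$, where $\CG(U_c)=0$, we find
\begin{equation}\label{E:A}
A:=A_0+DN(p)=K^{-1}JL_cK .
\end{equation}

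\section{Linear analysis}\label{S:linear}

\subsection{The Duhamel estimate and the smoothness of the flow}

The operators $e^{tA_0}=\tau_{ct}e^{it\Delta}$ form a $C_0$ group on $X_1$. Indeed, $e^{it\Delta}$ preserves $\|\nabla w\|_{L^2}$, and $\|e^{it\Delta}w-w\|_{L^2}^2\le2|t|\,\|\nabla w\|_{L^2}^2$ by Plancherel's theorem. We use the endpoint Strichartz estimate in $\BR^3$ \cite{KT},
\begin{equation}\label{E:KT}
\Big\|\int_\BR e^{-is\Delta}F(s)\,ds\Big\|_{L^2}\le C\|F\|_{L^2_tL_x^{6/5}}.
\end{equation}
It implies that
\begin{equation}\label{E:Duhamel}
\Big\|\int_0^te^{-sA_0}f(s)\,ds\Big\|\le C_T\|f\|_{L^2(0,t;Y)},\qquad0\le t\le T.
\end{equation}
To see this, it suffices to take a step function $f$ and split it according to $Y=X_1+Y_0$. The first part, the $L^2$ norm of the second, and the $L^2$ portion of the gradient of the second are handled by Minkowski's inequality. To the $L^{6/5}$ portion, translated by $\tau_{-cs}$, we apply \eqref{E:KT}.

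If $z\in C([0,T];X_1)$ solves $\p_tz=A_0z+f$ with $f\in C([0,T];Y)$, it is given by Duhamel's formula. So $\|z(t)\|^2\le C_T(\|z(0)\|^2+\int_0^t\|f\|_Y^2\,ds)$, and Gronwall's inequality yields
\begin{equation}\label{E:Gronwall}
\|f(t)\|_Y\le\ell\|z(t)\|+m\ \text{ on }[0,T]\quad\Longrightarrow\quad\sup_{[0,T]}\|z\|\le C_{T,\ell}(\|z(0)\|+m).
\end{equation}

\begin{lemma}\label{L:flow}
Let $\CO\subset X_1$ be open and let $F:\CO\to Y$ have bounded derivatives. Then $\p_tw=A_0w+F(w)$ is locally well-posed in $\CO$. The data whose solutions stay in $\CO$ on $[0,T]$ form an open set, on which the time-$t$ maps, $0\le t\le T$, have bounded derivatives.

If $p$ is an equilibrium and $\CO$ contains the ball of radius $r$ about $p$, then solutions with $\|w(0)-p\|<r/C$ exist on $[0,T]$ and satisfy $\|w(t)-p\|\le C\|w(0)-p\|$. Here $C$ depends only on $T$ and $\sup\|DF\|$.
\end{lemma}

\begin{proof}
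By \eqref{E:Duhamel}, the Duhamel operator maps $C([0,t];Y)$ to $C([0,t];X_1)$ with norm $O(t^{1/2})$. The contraction principle gives local well-posedness. It also gives unique solvability on $[0,T]$ of $\p_tz=A_0z+DF(w(t))z+f$, so the implicit function theorem in $C([0,T];X_1)$ gives openness and smoothness. Each derivative of the solution with respect to its datum solves such a linear equation, with $f$ built from lower derivatives. It is therefore bounded, by \eqref{E:Gronwall} and induction. The last assertion follows from \eqref{E:Gronwall} for $w-p$ and a continuity argument.
\end{proof}

All of this also holds backward in time. The lemma applies to \eqref{E:w} on bounded open sets. We denote the local flow of \eqref{E:w} by $\varphi_t$ and put $S(t)=D\varphi_t(p)$. This is the $C_0$ group which solves $\p_tz=Az$, and $e^{tJL_c}=KS(t)K^{-1}$ by \eqref{E:A}.

\subsection{Exponential trichotomy}

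\begin{proof}[Proof of Lemma \ref{L:tri}]
Let $q(z)=\langle L_cz,z\rangle$. As $|c|<\sqrt2$, the form
\[
q_\infty(z)=\int|\nabla z|^2+2z_1^2-2z_1\,c\cdot\nabla z_2\,dx
\]
is the square of an equivalent Hilbert norm on $X_1$. The difference $q-q_\infty$ is the integral of a combination of $z_1^2$, $z_1z_2$, $z_2^2$. Its coefficients are bounded and are $o(1)$, $o(|x|^{-1})$, $o(|x|^{-2})$, respectively, by \eqref{E:decay}. By Hardy's inequality and Rellich's theorem, $q-q_\infty$ is a compact form.

The group $e^{tJL_c}$ preserves $q$. For a solution $z\in C^1(\BR;X_1)$, put $f=L_cz\in X_1^*$. Then $Jf=\p_tz\in X_1$ and
\[
\tfrac{d}{dt}q(z)=2\langle f,Jf\rangle=2\langle f_1,f_2\rangle-2\langle f_2,f_1\rangle=0,
\]
since both pairings are the same absolutely convergent Fourier integral. Such solutions have dense initial values.

Complexify $X_1$, use the inner product of $q_\infty$, and let $P=e^{JL_c}$. Since $P$ preserves $q$, the operator $P^*P-I$ is compact. As $P$ is invertible, it is unitary modulo compact operators. Hence $P-\mu$ is Fredholm for $|\mu|\ne1$. It is invertible for $\mu=0$ and for large $\mu$. By the analytic Fredholm theorem, the spectrum off the unit circle consists of isolated eigenvalues of finite algebraic multiplicity.

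On the span of the generalized eigenvectors with $|\mu|>1$ we have $P^{-n}z\to0$, so $q$ vanishes there. But $q$ is positive definite on a subspace of finite codimension, so this span is finite dimensional. The same holds for $|\mu|<1$. The Riesz projections for $|\mu|>1$, $|\mu|=1$, $|\mu|<1$ are real and commute with the group. They define $X^u,X^c,X^s$, and the spectral radius formula for $P^{\pm1}$ gives the bound on $X^c$.

Letting $t\to-\infty$ shows that $X^u$ is $q$-orthogonal to $X^u\oplus X^c$. If $z\in X^u$ is also $q$-orthogonal to $X^s$, then $L_cz=0$, so $Pz=z$ and $z=0$. Thus $\dim X^u\le\dim X^s$, and the reverse inequality is symmetric.
\end{proof}

From now on $d>0$. Then $p\ne0$, since $p=0$ would give $q=q_\infty$ and $d=0$. Let
\[
Z^u=K^{-1}X^u,\qquad Z^{cs}=K^{-1}(X^c\oplus X^s),\qquad\Lambda=A|_{Z^u},
\]
and let $\Pi$ be the projection onto $Z^u$ along $Z^{cs}$. Differentiating $\varphi_t(p_y)=p_y$ gives $S(t)\p_jp=\p_jp$, so $\p_jp\in Z^{cs}$ for $j=1,2,3$. These vectors are linearly independent, because a nonzero function in $L^6$ has no period.

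\subsection{Smooth projections}

Call $e\in X_1$ a \emph{smooth vector} if $y\mapsto\tau_ye$ is $C^\infty$ in $X_1$. Its derivatives are then bounded. Smooth vectors are dense, by mollification.

The operator $\Pi_y=\tau_y\Pi\tau_{-y}$ is the Riesz projection, along a fixed contour, of $D\varphi_1(p_y)=\tau_yS(1)\tau_{-y}$. By Lemma \ref{L:flow} it is therefore $C^\infty$ in $y$ in operator norm. Since $\tau_y\Pi e=\Pi_y\tau_ye$, the projection $\Pi$ preserves smooth vectors. Its range is finite dimensional, so by density the whole range consists of smooth vectors. The same argument applies to $\Pi^*$.

By density again, we can choose smooth vectors $\zeta_1,\zeta_2,\zeta_3$ orthogonal to $Z^u$ with $(\p_ip,\zeta_j)=\delta_{ij}$. Define the mutually annihilating projections $\Pi$,
\[
\Pi^0z=\sum_j(z,\zeta_j)\p_jp,\qquad\text{and}\qquad Q=I-\Pi-\Pi^0.
\]
Both $\Pi$ and $\Pi^0$ are finite sums of operators $(\cdot,e')e$ with smooth vectors $e,e'$. Consequently $\tau_y\Pi$, $\Pi\tau_{-y}$, and $Q_y=\tau_yQ\tau_{-y}$ have bounded derivatives in $y$, in operator norm.

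\subsection{A damped linear equation}

\begin{lemma}\label{L:damped}
Let $\beta:[0,T]\to[0,1]$ be continuous, let $b(t)=\int_0^t\beta$, and let $S_\beta(t)$ be the solution operator of $\p_tz=Az-\beta(t)Qz$. Then $S_\beta(t)=S(t)$ on $Z^u$, and $S_\beta(t)$ preserves $Z^{cs}$. For $z\in Z^{cs}$ and $\ep>0$,
\[
\|S_\beta(t)z\|\le C_\ep e^{\ep t}\|z\|,\qquad\|QS_\beta(t)z\|\le C_\ep e^{\ep t-b(t)}\|z\|,
\]
where $C_\ep$ is independent of $\beta$ and $T$.
\end{lemma}

\begin{proof}
The first claim holds because $Q=0$ on $Z^u$. On $Z^{cs}$ we have $Q=I-\Pi^0$, and both $A$ and $Q$ annihilate the range of $\Pi^0$. Differentiation then verifies that
\[
S_\beta(t)z=e^{-b(t)}S(t)z+\int_0^t\beta(s)e^{-b(s)}\,\Pi^0S(s)z\,ds .
\]
The bounds follow from Lemma \ref{L:tri}, $\int_0^t\beta e^{-b}\le1$, and $Q\Pi^0=0$.
\end{proof}

\section{Construction of smooth local invariant manifolds of $\CM$}\label{S:InMa}

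We construct the center-stable manifold. The other two are obtained from it in Subsection \ref{SS:end}.

\subsection{Redundant coordinates}

For $w$ near $p$, the implicit function theorem gives a unique small solution $y=\sigma(w)$ of
\begin{equation}\label{E:orth}
(w-p_y,\tau_y\zeta_j)=0,\qquad j=1,2,3,
\end{equation}
since the derivative in $y$ at $(y,w)=(0,p)$ is $-I$. The function $\|p_y-p\|$ is continuous, is positive for $y\ne0$, and tends to $\sqrt2\|p\|$ at infinity. So two small balls centered at $p_y$ and $p_{y'}$ can meet only if $y-y'$ is small. By local uniqueness, the translates of $\sigma$ therefore fit together. They give a map $\sigma:\CN(r_0)\to\BR^3$, for some $r_0>0$, which has bounded derivatives and satisfies $\sigma(\tau_yw)=\sigma(w)+y$.

Define $\Theta:\CN(r_0)\to\BR^3\times X_1\times Z^u$ and $\Phi:\BR^3\times X_1\times Z^u\to X_1$ by
\begin{align*}
\Theta(w)&=\big(\sigma(w),V(w),a(w)\big)=\big(\sigma,\ Q_\sigma(w-p_\sigma),\ \Pi\tau_{-\sigma}(w-p_\sigma)\big),\\
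\Phi(y,V,a)&=p_y+Q_yV+\tau_ya .
\end{align*}
The map $\Theta$ has bounded derivatives, and so does $\Phi$ where $V$ and $a$ are bounded. By \eqref{E:orth},
\begin{equation}\label{E:retract}
\Phi\circ\Theta=\mathrm{id}.
\end{equation}
We do not need $\Theta\circ\Phi$ to be the identity, so $V$ is left unconstrained. Both maps intertwine $\tau_{y'}$ with the isometry
\begin{equation}\label{E:action}
(y,V,a)\mapsto(y+y',\tau_{y'}V,a),
\end{equation}
and
\begin{equation}\label{E:Dcoord}
D\Theta(p)z=\big(((z,\zeta_j))_j,\ Qz,\ \Pi z\big),\qquad D\Phi(0)(y,V,a)=y\cdot\nabla p+QV+a .
\end{equation}
We write $\xi=(y,V)$, with the norm $|y|+\|V\|$.

\subsection{The damped equation and a priori estimates}

Fix $\ep\in(0,1)$ with $(k+1)\ep<\lambda$. Two parameters will be chosen: first a large time $T$, then a small $\eta>0$. Below, $C_0$ is independent of both. The constants $C_T$, and those implicit in $O(\cdot)$, may depend on $T$ but not on $\eta$.

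Take a smooth $\gamma_0:\BR\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Set $\gamma(s)=\gamma_0\big(\eta\log(s/\eta^2)\big)$ for $s>0$ and $\gamma(0)=0$. Then
\begin{equation}\label{E:gamma}
\gamma(s)=0\ \text{ for }s\le\eta^2e^{-1/\eta},\qquad\gamma(s)=1\ \text{ for }s\ge\eta^2,\qquad|s\gamma'(s)|\le C_0\eta .
\end{equation}
On $\CN(r_0)$ we consider
\begin{equation}\label{E:mod}
\p_tw=A_0w+F(w),\qquad F(w)=N(w)-\gamma(\|V(w)\|)\,V(w).
\end{equation}
This equation commutes with translations and agrees with \eqref{E:w} near the equilibria $p_y$. For each $\eta$, the map $F$ has bounded derivatives. By the last bound in \eqref{E:gamma},
\begin{equation}\label{E:DF}
DF(w)=DN(w)-\gamma(\|V(w)\|)\,DV(w)+O(\eta),
\end{equation}
so $DF$ is bounded uniformly in $\eta$. Let $\tilde\varphi_t$ be the local flow of \eqref{E:mod}, and put
\begin{gather*}
\Omega=\BR^3\times\{V\in X_1:\|V\|<\eta\},\qquad B=\{a\in Z^u:\|a\|<\eta\},\\
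G_t=\Theta\circ\tilde\varphi_t\circ\Phi=(f_t,a_t),\qquad f_t=(y_t,V_t),\qquad R_t(\xi,a)=a_t(\xi,a)-e^{t\Lambda}a .
\end{gather*}

\begin{proposition}\label{P:apriori}
Given $T$, the following holds for small $\eta$ and $0\le t\le T$. The map $G_t$ is defined on $\Omega\times B$, has bounded derivatives, commutes with \eqref{E:action}, and fixes each point $(y,0,0)$, where moreover $DR_t=0$. On $\Omega\times B$,
\begin{gather}
\|V_t\|+\|a_t\|\le C_T(\|V\|+\|a\|),\qquad\|V_T\|\le C_0e^{(\ep-1)T}\|V\|+C_T\eta^2,\label{E:size}\\
\|D_\xi f_t\|\le C_0e^{\ep t}+C_T\eta,\qquad\|D_af_t\|+\|D_\xi R_t\|+\|D_aR_t\|\le C_T\eta.\label{E:blocks}
\end{gather}
\end{proposition}

\begin{proof}
By symmetry we may work at a point with $y=0$. Let $w(t)$ solve \eqref{E:mod} with $w(0)=\Phi(0,V,a)=p+QV+a$. By Lemma \ref{L:flow}, it exists on $[0,T]$ and $\|w(t)-p\|\le C_T(\|V\|+\|a\|)=O(\eta)$. This gives the first bound in \eqref{E:size}, and the same lemma shows that $G_t$ has bounded derivatives.

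We have $DV(p)=Q$ and $(1-\gamma(s))s\le\eta^2$. Taylor's formula and \eqref{E:DF} therefore give, in $Y$ and in $L(X_1,Y)$ respectively,
\begin{align*}
F(w(t))-F(p)&=(DN(p)-Q)(w(t)-p)+O(\eta^2),\\
DF(w(t))&=DN(p)-\beta(t)Q+O(\eta),
\end{align*}
where $\beta(t)=\gamma(\|V(w(t))\|)$. We compare with the linear equations of Lemma \ref{L:damped}, writing $S_1$ for the case $\beta\equiv1$. Applying \eqref{E:Gronwall} to the differences, we get
\[
w(t)-p=S_1(t)(QV+a)+O(\eta^2),\qquad D\tilde\varphi_t(w(0))=S_\beta(t)+O(\eta).
\]
Since $QS_1(T)a=0$, the first relation gives $V_T=QS_1(T)QV+O(\eta^2)$. Lemma \ref{L:damped} now yields the second bound in \eqref{E:size}. The second relation gives
\[
DG_t(0,V,a)=D\Theta(p)\,S_\beta(t)\,D\Phi(0)+O(\eta).
\]
By \eqref{E:Dcoord} and Lemma \ref{L:damped}, the main term is block diagonal in $(\xi,a)$. Its $\xi$-block has norm at most $C_0e^{\ep t}$, and its $a$-block is $e^{t\Lambda}$. This proves \eqref{E:blocks}. If $V=0$ and $a=0$, then $w(t)\equiv p$ and there is no error term, so $DR_t=0$ there.
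\end{proof}

Let $L=C_0e^{\ep T}+1$ and $\theta=\|e^{-T\Lambda}\|$. Since $(k+1)\ep<\lambda<\lambda_*$ and $\ep<1$, we can fix $T$ so large that
\begin{equation}\label{E:T}
\theta\le\tfrac12e^{-\lambda T},\qquad\theta(L^{k+1}+1)\le\tfrac12,\qquad C_0e^{(\ep-1)T}\le\tfrac12 .
\end{equation}
From now on $\eta$ is small enough in terms of $T$. In particular $C_T\eta\le\frac12$, so $f_T$ maps $\Omega\times B$ into $\Omega$ by \eqref{E:size}.

\subsection{A smooth invariant graph}

\begin{proposition}\label{P:graph}
There is a $C^k$ map $h:\Omega\to B$ whose graph is mapped into itself by $G_T$, and which satisfies
\begin{equation}\label{E:class}
\|Dh\|\le1,\quad h(y,0)=0,\quad Dh(y,0)=0,\quad h(y+y',\tau_{y'}V)=h(y,V).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $C^\infty$ maps $h:\Omega\to Z^u$ satisfying \eqref{E:class}. As $\Omega$ is convex, each is $1$-Lipschitz and $\|h(y,V)\|\le\|V\|<\eta$. Write $f_h(\xi)=f_T(\xi,h(\xi))$ and $R_h(\xi)=R_T(\xi,h(\xi))$. The graph of $h$ is mapped into itself exactly when $h$ is a fixed point of
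\[
\CT h=e^{-T\Lambda}\big(h\circ f_h-R_h\big).
\]
By \eqref{E:blocks}, $\|Df_h\|\le L$ and $\|DR_h\|\le1$. Hence $\|D\CT h\|\le\theta(L+1)\le1$. The other conditions in \eqref{E:class} pass to $\CT h$ by Proposition \ref{P:apriori}, so $\CT\Gamma\subset\Gamma$. By \eqref{E:blocks} and \eqref{E:T},
\[
\sup\|\CT h-\CT\tilde h\|\le\theta(1+C_T\eta)\sup\|h-\tilde h\|\le\tfrac12\sup\|h-\tilde h\| .
\]
Thus $h_n=\CT^n0$ converges uniformly to a $1$-Lipschitz fixed point $h$.

Let $2\le j\le k+1$. When the chain rule is applied to $D^j\CT h_n$, the derivative $D^jh_n$ occurs only in
\[
e^{-T\Lambda}\Big[D^jh_n(f_{h_n})\,(Df_{h_n})^{\otimes j}+\big(Dh_n(f_{h_n})\,D_af_T-D_aR_T\big)D^jh_n\Big].
\]
This has norm at most $\theta(L^j+1)\sup\|D^jh_n\|\le\frac12\sup\|D^jh_n\|$. The remaining terms involve only lower derivatives of $h_n$ and derivatives of $G_T$. If the former are bounded uniformly in $n$, then
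\[
\sup\|D^jh_{n+1}\|\le\tfrac12\sup\|D^jh_n\|+M_j
\]
for some constant $M_j$. By induction on $j$, all $D^jh_n$ with $j\le k+1$ are bounded uniformly in $n$.

For a smooth map $u$ on the ball of radius $s$ about $\xi$, Taylor's formula gives
\[
\|Du(\xi)\|\le2s^{-1}\sup\|u\|+s\sup\|D^2u\|.
\]
Apply this to $u=D^{j-1}(h_n-h_m)$, for $j=1,\dots,k$ in turn. It shows that $D^jh_n$ converges uniformly on sets at positive distance from $\p\Omega$. Hence $h\in C^k$, and \eqref{E:class} passes to the limit.
\end{proof}

\subsection{Invariance under the flow and local dynamics}

Let $\hat g(\xi,a)=a-h(\xi)$ on $\Omega\times Z^u$. Take $(\xi,a)\in\Omega\times B$ and $t\in[0,T]$, and suppose that
\begin{equation}\label{E:hyp}
f_t(\xi,a)\in\Omega\qquad\text{and}\qquad G_t(\xi,h(\xi))\in\graph h .
\end{equation}
Then
\[
\hat g(G_t(\xi,a))=\big[a_t(\xi,a)-a_t(\xi,h(\xi))\big]-\big[h(f_t(\xi,a))-h(f_t(\xi,h(\xi)))\big].
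\]
Since $h$ is $1$-Lipschitz, \eqref{E:blocks} gives
\begin{equation}\label{E:key}
\|\hat g(G_t(\xi,a))-e^{t\Lambda}\hat g(\xi,a)\|\le C_T\eta\,\|\hat g(\xi,a)\| .
\end{equation}
For $t=T$, condition \eqref{E:hyp} always holds. So \eqref{E:key} and \eqref{E:T} imply
\begin{equation}\label{E:expand}
\|\hat g\circ G_T\|\ge e^{\lambda T}\|\hat g\|\qquad\text{on }\Omega\times B .
\end{equation}
As $\hat g$ is bounded on $\Omega\times B$, every point whose forward $G_T$-orbit stays in $\Omega\times B$ lies on the graph of $h$.

\begin{lemma}\label{L:inv}
If $\xi=(y,V)$ and $\|V\|\le\eta^2$, then $G_t(\xi,h(\xi))\in\graph h$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The points $P_n=G_T^n(\xi,h(\xi))$ lie on the graph. By \eqref{E:size} and \eqref{E:T}, their $V$-components satisfy $\|V^{(n+1)}\|\le\frac12\|V^{(n)}\|+C_T\eta^2$. So these are $O(\eta^2)$ uniformly in $n$, and the $a$-components are no larger. By \eqref{E:size}, the same bound holds for $G_t(P_n)$, which therefore lies in $\Omega\times B$. By \eqref{E:retract},
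\[
G_T(G_t(P_n))=\Theta\big(\tilde\varphi_{T+t}(\Phi(P_n))\big)=G_t(P_{n+1}).
\]
Thus the forward $G_T$-orbit of $G_t(P_0)$ stays in $\Omega\times B$.
\end{proof}

Choose $\delta<r_0$ so small that $\|V(w)\|+\|a(w)\|<\eta^2e^{-1/\eta}$ on $\CN(\delta)$, and define
\[
g^{cs}=\hat g\circ\Theta:\CN(\delta)\to Z^u .
\]
This map is $C^k$ and translation invariant, and it vanishes at each $p_y$. By \eqref{E:Dcoord} and \eqref{E:class}, $Dg^{cs}(p)=\Pi$.

Let $w(t)$ solve \eqref{E:w} and stay in $\CN(\delta)$ for $0\le t\le t_1$. The damping vanishes there, so $\Theta(w(s+t))=G_t(\Theta(w(s)))$ for $t\in[0,T]$ and $0\le s\le t_1-t$. By Lemma \ref{L:inv}, condition \eqref{E:hyp} holds at $\Theta(w(s))$ for these $s,t$. For small $\eta$, \eqref{E:key} then shows that $\|g^{cs}(w(s+t))\|$ and $\|g^{cs}(w(s))\|$ are comparable, with constants depending only on $T$. Using \eqref{E:expand} on each full time step, we conclude that for $0\le t\le t_1$
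\begin{equation}\label{E:cs}
\begin{gathered}
\|g^{cs}(w(t))\|\ge C^{-1}e^{\lambda t}\|g^{cs}(w(0))\|,\\
g^{cs}(w(t))=0\iff g^{cs}(w(0))=0 .
\end{gathered}
\end{equation}

\subsection{Center-unstable and center manifolds}\label{SS:end}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:center}]
Reversing time replaces $(A_0,N)$ by $(-A_0,-N)$ and exchanges $X^u$ with $X^s$, and the construction applies unchanged. After decreasing $\delta$, it gives a translation invariant $C^k$ map $g^{cu}:\CN(\delta)\to K^{-1}X^s$ which vanishes at each $p_y$. Its derivative at $p$ is the projection onto $K^{-1}X^s$ along $K^{-1}(X^c\oplus X^u)$. For solutions which stay in $\CN(\delta)$,
\begin{equation}\label{E:cu}
\begin{gathered}
\|g^{cu}(w(t))\|\le Ce^{-\lambda t}\|g^{cu}(w(0))\|,\\
g^{cu}(w(t))=0\iff g^{cu}(w(0))=0 .
\end{gathered}
\end{equation}

Let $W^{cs}$, $W^{cu}$, $W^c$ be the zero sets of $g^{cs}$, $g^{cu}$, $(g^{cs},g^{cu})$, and let $\CW^{cs}$, $\CW^{cu}$, $\CW^c$ be their images under $\psi$. They contain $\CM$ and are translation invariant. They are locally invariant by \eqref{E:cs} and \eqref{E:cu}.

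The derivatives of the three maps at $p$ are onto, with kernels $K^{-1}(X^c\oplus X^s)$, $K^{-1}(X^c\oplus X^u)$, and $K^{-1}X^c$. By translation invariance, all three maps are submersions on $\CN(\delta)$ once $\delta$ is small. As $K^{-1}=D\psi^{-1}(U_c)$, this proves the statements on smoothness, codimension, tangency, and transversality.

Near a zero, the norm of a $C^1$ submersion is comparable to the distance from its zero set. We apply this at $p$ and translate, so that it holds for all three maps on $\CN(\delta/C)$. Then \eqref{E:cs} and \eqref{E:cu} give statement (4). Finally, $\dist(w,W^c)$ is comparable to $\|g^{cu}(w)\|$ on $W^{cs}$ and to $\|g^{cs}(w)\|$ on $W^{cu}$, which gives the last statement of the corollary.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{L:N}]
(1) For $\phi\in L^2$, Bernstein's inequality gives $\chi(D)\phi\in W^{1,3}\cap L^\infty$. By H\"older's inequality and $\dot H^1\subset L^6$,
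\[
\|f\,\chi(D)\phi\|_{H^1}\le C\|f\|_{\dot H^1}\|\phi\|_{L^2}.
\]
By duality, $\chi(D)(fg)$ is defined and bounded in $L^2$. Its Fourier support is in a fixed ball, so it is bounded in every $H^m$.

(2) Each membership below comes with the corresponding multilinear bound in $w$. Let $v=U-1$, so that $v_2=w_2$ and $v_1=w_1-\frac12\chi(D)(w_2^2)$. We have $w_2^2\in L^3$, and $\nabla\chi(D)(w_2^2)=2\chi(D)(w_2\nabla w_2)\in H^m$ by (1). Hence
\[
v\in L^6,\qquad\nabla v\in L^2,\qquad v_1\in L^3\cap L^6 .
\]
Also $\nabla(w_2^2)\in L^{3/2}\subset H^{-1}$, so $(1-\chi(D))(w_2^2)\in L^2$ by Plancherel's theorem. Therefore
\[
\rho=2w_1+(1-\chi(D))(w_2^2)+v_1^2\in L^2,\qquad\rho U=\rho+2v_1v+|v|^2v\in L^2 .
\]
Since $\rho U=(2v_1+|v|^2)(1+v)$, its gradient is a sum of terms of the types
\[
\nabla v\in L^2,\qquad v\nabla v\in L^{3/2}\subset L^2+L^{6/5},\qquad v^2\nabla v\in L^{6/5}.
\]
Thus $\rho U\in Y_0$. The other two terms of \eqref{E:N} lie in $H^1\subset Y_0$ by (1), because $\Delta U_1-\rho U_1\in H^{-1}$ and $\frac12\Delta\chi(D)(U_2^2)=\nabla\cdot\chi(D)(w_2\nabla w_2)$.
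\end{proof}

\end{document}
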